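\documentclass{article}
\usepackage{a4wide,url}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ao}{a^{\circ}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Asymptotic Gaussianity of the nonparametric trawl function estimator:
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
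The trawl function of a trawl process can be estimated by differencing the
sample autocovariance function. Sauri and Veraart proved a central limit
theorem for this estimator under combined in-fill and long-span sampling,
valid for both short and long memory. This article gives a short proof of
their theorem. One cumulant formula yields the asymptotic variance and, for
processes with finite range and bounded jumps, the Gaussian limit. The general
case follows because truncating the process amounts to taking a conditional
expectation of the statistic, so that the mean squared truncation error is a
difference of two known variances. The proof covers every lag and all three
sampling regimes of the original theorem. It requires only four moments and no
rate of decay for the trawl function.
\end{abstract}

\section{Introduction}

\subsection{Overview}
This article gives a new proof of the central limit theorem for the
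nonparametric estimator of a \emph{trawl function}. A trawl process
$X_t=L(A_t)$ records the mass that a L\'evy basis $L$ assigns to a planar set
$A_t$ moving at unit speed. The upper boundary of the set is described by the
trawl function $a$. When $L$ has unit variance, $-a$ is the derivative of the
autocovariance function of $X$, so $a$ can be estimated by a difference
quotient of sample autocovariances.

\citet[Theorem 2]{SV} showed that, for $n$ observations at spacing $\Delta_n$,
this estimator has Gaussian fluctuations of order $(n\Delta_n)^{-1/2}$, and
they identified its asymptotic variance and bias. Their result holds even when
the autocovariance function is not square integrable. We recover all of it,
under weaker assumptions, from the fact that each point of the plane enters the
moving set at most once and leaves it at most once.

\subsection{Related work}
Trawl processes go back to \citet{BN}, and the integer-valued case was
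developed by \citet{BNLSV}. The estimator and the limit theorem studied here
are due to \citet{SV}. Their proof cuts the trawl sets into a doubly indexed
family of slices and writes the estimation error as a sum of five martingale
difference arrays and three remainders. It then establishes laws of large
numbers for the fifteen resulting conditional variances and covariances, and
verifies a Lyapunov condition by repeated use of Rosenthal's inequality.
\citet{Sauri} extends the theory to nonlinear functionals of $a$, with the same
slices and again through a martingale central limit theorem. We know of no
earlier proof that takes another route.

For the M/G/$\infty$ queue, which corresponds to a Poisson basis,
\citet{Gold} estimates the derivative of the autocovariance function and
obtains risk bounds in the short-memory case. For a fixed sampling interval,
\citet{Hosking} showed that differences of sample autocovariances of
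long-memory linear processes can be asymptotically Gaussian at the usual rate.

Our tools are classical. The plan of computing the variance from fourth moments
and then approximating by finitely dependent processes is that of
\citet[Section 7.3]{BD}. \citet{CL} carried it out for L\'evy-driven moving
averages, with a fixed sampling interval and square summable autocovariances.
The formula for cumulants of products is due to \citet{LS}. Its use in limit
theorems for time series is standard, see \citet{Brillinger}, as is the use of
cumulants under local dependence, see \citet{Janson}. Comparing a statistic
with a projection through their variances is the idea behind the method of
\citet{Hajek}.

\subsection{Main contributions of this article}
The proof given here rests on three observations. First, the covariances of the
summands of the estimator have a one-line expression, and a summation by parts
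turns it into the asymptotic variance. Second, for a process with finite range
and bounded jumps, all cumulants of the sum are $\mathrm{O}(n\Delta_n)$, however
fine the grid. Third, the passage to a general process needs no further
estimate, because truncation acts on the centred sum as an orthogonal
projection.

No martingales, conditional variances or Rosenthal-type inequalities are
needed, and the lags $t=0$ and $t>0$ are handled together. We use no result
of \citet{SV}. Beyond basic properties of L\'evy bases, we cite only the
Leonov--Shiryaev formula and the method of moments. The argument also removes
two hypotheses of the original theorem: the moment of order greater than four,
and the polynomial decay of $a'$.

\subsection{Organisation of the article}
Section~\ref{sec:background} fixes the notation and defines the estimator.
Section~\ref{sec:results} states the limit theorems and explains the idea of
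the proof, and Section~\ref{sec:conclusion} concludes. The complete proofs are
in Appendix~\ref{sec:proofs}.

\section{Background and construction of the estimator}\label{sec:background}

\subsection{L\'evy bases and their cumulants}
A \emph{homogeneous L\'evy basis} on $\R^2$ is a random measure $L$, indexed by
the Borel sets of finite Lebesgue measure, that takes independent values on
disjoint sets and satisfies $\E e^{iuL(B)}=e^{\Leb(B)\psi(u)}$. Here $\psi$ is
the characteristic exponent of an infinitely divisible random variable $L'$,
the \emph{L\'evy seed}. We denote its Gaussian variance by $b^2$, its L\'evy
measure by $\nu$ and, when $\E|L'|^m<\infty$, its $m$th cumulant by $c_m$. Thus
\[
c_1=\E L',\qquad c_2=b^2+\int x^2\,\nu(\mathrm{d}x),\qquad
c_m=\int x^m\,\nu(\mathrm{d}x),\quad m\ge3.
\]
If $\nu$ has bounded support, then $L'$ has moments of all orders
\citep[Theorem 25.3]{Sato}.

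A \emph{simple function} is a finite linear combination $h$ of indicators of
sets of finite measure, and $L(h)$ is defined by linearity. Integrals without a
stated measure are Lebesgue integrals over $\R^2$. If $\E|L'|^m<\infty$, the
joint cumulants of such variables are
\begin{equation}\label{eq:cum}
\cum\bigl(L(h_1),\dots,L(h_m)\bigr)=c_m\int h_1\cdots h_m .
\end{equation}
To see this, express all the $h_j$ through one family of disjoint sets, and use
multilinearity and the vanishing of mixed cumulants of independent variables.

\subsection{Trawl processes}
\begin{definition}\label{def:trawl}
A \emph{trawl function} is a continuous, non-increasing and integrable function
$a:[0,\infty)\to[0,\infty)$. The associated \emph{trawl sets} and \emph{trawl
process} are
\[
A_s=\{(x,y):x\le s,\ 0<y\le a(s-x)\},\qquad X_s=L(A_s),\qquad s\in\R.
\]
\end{definition}
\citet{SV} include the line $y=0$ in $A_s$; as this is a null set, the process
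is the same. Homogeneity makes $X$ strictly stationary. Since $a$ is
non-increasing,
\begin{equation}\label{eq:overlap}
\Leb(A_s\cap A_{s+h})=\int_{|h|}^\infty a(u)\dd u ,
\end{equation}
and by \eqref{eq:cum} this equals $\Cov(X_s,X_{s+h})$ when $c_2=1$.

\subsection{Estimator construction}
The data are $X_0,X_{\Delta_n},\dots,X_{(n-1)\Delta_n}$, with sample mean
$\bar X_n$ and sample autocovariances
\[
\hat\Gamma_j=\frac1n\sum_{k=0}^{n-1-j}
(X_{k\Delta_n}-\bar X_n)(X_{(k+j)\Delta_n}-\bar X_n).
\]
With $l_n=\lfloor t/\Delta_n\rfloor$, the estimator of \citet{SV} is
\[
\hat a(t)=\frac{\hat\Gamma_{l_n}-\hat\Gamma_{l_n+1}}{\Delta_n}
\quad\text{for }t>0,\qquad
\hat a(0)=\frac1{2n\Delta_n}\sum_{k=0}^{n-2}
(X_{(k+1)\Delta_n}-X_{k\Delta_n})^2 .
\]

\section{Asymptotic theory}\label{sec:results}

\subsection{Asymptotic Gaussianity}
We need one condition on the sampling scheme and one on the seed.

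\begin{assumption}\label{as:sampling}
$\Delta_n\to0$ and $n\Delta_n\to\infty$ as $n\to\infty$.
\end{assumption}

\begin{assumption}\label{as:seed}
$\Var(L')=1$ and $\E|L'|^4<\infty$.
\end{assumption}

The first theorem describes the fluctuations of $\hat a(t)$ around the average
of $a$ over the grid cell containing $t$.

\begin{theorem}\label{thm:centred}
Let $a$ be any trawl function and suppose that Assumptions~\ref{as:sampling}
and~\ref{as:seed} hold. Then, for every $t\ge0$,
\[
\sqrt{n\Delta_n}\left(\hat a(t)-\frac1{\Delta_n}
\int_{l_n\Delta_n}^{(l_n+1)\Delta_n}a(s)\dd s\right)
\overset{d}{\to}N\bigl(0,\sigma_a^2(t)\bigr),
\]
where
\[
\sigma_a^2(t)=c_4\,a(t)+2\int_0^\infty a(s)^2\dd s
+2\int_0^\infty a(|t-s|)\,a(t+s)\,\sign(t-s)\dd s .
\]
\end{theorem}

Expanding the cell average gives the three regimes of \citet{SV}.

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:centred}, suppose also that
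$n\Delta_n^3\to\mu\in[0,\infty]$ and that $a$ is differentiable at $t$ (from
the right if $t=0$).
\begin{enumerate}
\item For $\mu=0$,
\[
\sqrt{n\Delta_n}\,\bigl(\hat a(t)-a(t)\bigr)
\overset{d}{\to}N\bigl(0,\sigma_a^2(t)\bigr).
\]
\item For $0<\mu<\infty$,
\[
\sqrt{n\Delta_n}\,\bigl(\hat a(t)-a(l_n\Delta_n)\bigr)
\overset{d}{\to}\tfrac12\sqrt\mu\,a'(t)+N\bigl(0,\sigma_a^2(t)\bigr).
\]
\item For $\mu=\infty$,
\[
\Delta_n^{-1}\bigl(\hat a(t)-a(l_n\Delta_n)\bigr)
\overset{\mathbb P}{\to}\tfrac12a'(t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We compare these statements with those of \citet{SV}.
\begin{enumerate}
\item Their Theorem 2 has the conclusions of Theorem~\ref{thm:main}. It assumes
$\Var(L')=1$, $\E|L'|^{p_0}<\infty$ for some $p_0>4$, and
$a(s)=\int_s^\infty\phi(y)\dd y$ with $\phi$ continuous, strictly positive and
$\mathrm{O}(s^{-\alpha-1})$ for some $\alpha>1$. These conditions imply ours at
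every $t\ge0$, with $a'=-\phi$. Under the same conditions, they note the
centred form in Theorem~\ref{thm:centred} in their Remark 3.1.
\item Our hypotheses also admit compactly supported trawl functions and slowly
decaying ones such as $a(s)=(e+s)^{-1}\log^{-2}(e+s)$. Both are excluded by
the conditions above.
\item The limit may be degenerate, as happens when $t=0$ and $L$ is Gaussian.
We then read $N(0,0)$ as the point mass at zero; the proof covers this case.
\end{enumerate}
\end{remark}

\subsection{Intuition behind the proof}
Up to boundary terms, $n\Delta_n\hat a(t)$ is a sum of products of a value of
$X$ and an increment of $X$. A point of the plane may affect the values of $X$
for a very long time, which is the source of long memory. However, it affects
at most two increments: the one where it enters the trawl set and the one where
it leaves. This keeps sums over the grid bounded as $\Delta_n\to0$.

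The increment also explains why memory plays no role. The variance of an
ordinary sample autocovariance involves the integral of the squared
autocovariance function, which may be infinite. Here a summation by parts puts
one difference on each of the two factors. The integral that appears is then
$\int_0^\infty a(s)^2\dd s$, which is always finite.

Finally, the points that stay longest in the trawl set are those closest to
the horizontal axis. Removing a thin strip along this axis, together with the
large jumps of $L$, leaves another trawl process, with finite range and all
moments. The removed part is independent of the rest, and so it can be averaged
out of the statistic.

\section{Conclusion and discussion}\label{sec:conclusion}
The central limit theorem for $\hat a(t)$ holds for every trawl function and
every seed of unit variance with a finite fourth moment. These are the
hypotheses under which \citet[Theorem 1]{SV} prove consistency, and the fourth
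moment is already needed to define $\sigma_a^2(t)$. Smoothness of $a$ matters
only for the form of the bias. We have not revisited their further results on
estimating the asymptotic bias and variance, or on the faster rate at $t=0$ for
Gaussian bases.

\appendix
\section{Proofs of the main results}\label{sec:proofs}

We begin with two lemmas. Call a partition $\pi$ of $\{1,\dots,2r\}$
\emph{connected} if the following graph on $\{1,\dots,r\}$ is connected: $i$ and
$j$ are adjacent when some block of $\pi$ meets both $\{2i-1,2i\}$ and
$\{2j-1,2j\}$.

\begin{lemma}\label{lem:diagram}
If $\E|L'|^{2r}<\infty$ and $h_1,\dots,h_{2r}$ are simple functions, then
\[
\cum\bigl(L(h_1)L(h_2),\dots,L(h_{2r-1})L(h_{2r})\bigr)
=\sum_{\pi\ \mathrm{connected}}\ \prod_{B\in\pi}
\Bigl(c_{|B|}\int\prod_{j\in B}h_j\Bigr).
\]
\end{lemma}

\begin{proof}
The formula of \citet{LS}, see also \citet[Theorem 2.3.2]{Brillinger}, states
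that any random variables $\xi_1,\dots,\xi_{2r}$ with finite moments of order
$2r$ satisfy
\[
\cum(\xi_1\xi_2,\dots,\xi_{2r-1}\xi_{2r})
=\sum_{\pi\ \mathrm{connected}}\ \prod_{B\in\pi}\cum(\xi_j:j\in B).
\]
Take $\xi_j=L(h_j)$ and use \eqref{eq:cum}.
\end{proof}

From now on $t\ge0$ is fixed. We write $\Delta=\Delta_n$, $l=l_n$ and
$N=n-1-l$, and take $n$ so large that $\Delta\le1$ and $N\ge1$. Note that
$0\le n\Delta-N\Delta\le t+1$. For $k\in\Z$, put
\[
f_k=\mathbf 1_{A_{k\Delta}},\qquad g_k=f_{k+l}-f_{k+l+1}.
\]
Let $\ao(s)=\sign(s)\,a(|s|)$ be the odd extension of $a$. By
\eqref{eq:overlap}, $\int f_jf_{j+k}=v_k$ for all $j,k\in\Z$, where
\[
v_k:=\int_{|k|\Delta}^\infty a(s)\dd s,\qquad
d_k:=v_k-v_{k+1}=\int_{k\Delta}^{(k+1)\Delta}\ao(s)\dd s .
\]
In particular, $v_k\le v_0$ and $\sum_{k\in\Z}|d_k|=2v_0$, and $v_0=\Leb(A_0)$
does not depend on $n$.

\begin{lemma}\label{lem:geometry}
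\begin{enumerate}
\item[(i)] $\sum_{k\in\Z}|g_k|\le2$ everywhere, and $\int|g_k|\le2a(0)\Delta$.
\item[(ii)] The products $f_kg_k$, $k\in\Z$, are indicators of pairwise
disjoint sets of measure $d_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in\R^2$. Since $a$ is non-increasing, $I=\{k:f_k(z)=1\}$ is a (possibly
empty) set of consecutive integers. Hence $k\mapsto f_k(z)$ changes value at
most twice. Moreover, $\int|g_k|=\int g_k^2=2d_0\le2a(0)\Delta$, which proves
(i). Next, $f_k(z)g_k(z)$ equals $1$ if $k\in I$ and $k+l=\max I$, and equals
$0$ otherwise. The first case occurs for at most one $k$. Since
$\int f_kg_k=v_l-v_{l+1}=d_l$, this proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:centred}}
Adding a constant to $X$ does not change $\hat a$, so we may assume that $L$ is
centred, that is, $c_1=0$. Define
\[
Y_k=X_{k\Delta}\bigl(X_{(k+l)\Delta}-X_{(k+l+1)\Delta}\bigr)=L(f_k)L(g_k),
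\qquad S_n=\sum_{k=0}^{N-1}Y_k,\qquad
W_n=\frac{S_n-\E S_n}{\sqrt{n\Delta}} .
\]
We will show that, for every trawl function and every centred basis with
$\E|L'|^4<\infty$, whatever the value of $c_2$,
\begin{equation}\label{eq:claim}
W_n\overset{d}{\to}N(0,\sigma^2),\qquad
\sigma^2:=c_4\,a(t)+c_2^2\int_\R
\bigl\{\ao(s)^2+\ao(t+s)\,\ao(t-s)\bigr\}\dd s .
\end{equation}
The integrand is even in $s$, so $\sigma^2=\sigma_a^2(t)$ when $c_2=1$. Step 1
deduces the theorem from \eqref{eq:claim}, and Steps 2--4 prove
\eqref{eq:claim}.

\subsubsection*{Step 1: Reduction to $W_n$}
Let $c_2=1$ and put $R_n=n\Delta\,\hat a(t)-S_n$. For $t>0$, subtracting
$n\hat\Gamma_{l+1}$ from $n\hat\Gamma_l$ term by term gives
\[
R_n=(X_{N\Delta}-\bar X_n)(X_{(n-1)\Delta}-\bar X_n)
-\bar X_n\,(X_{l\Delta}-X_{(n-1)\Delta}).
\]
For $t=0$, the identity $\frac12(y-x)^2=x(x-y)+\frac12(y^2-x^2)$ gives
$R_n=\frac12(X_{(n-1)\Delta}^2-X_0^2)$. Since $\E\bar X_n^2\le\E X_0^2=v_0$, the
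Cauchy--Schwarz inequality yields $\E|R_n|\le6v_0$ in both cases. Furthermore,
$\E S_n=Nd_l$ and $0\le(n-N)d_l\le(t+1)a(0)$. Therefore
\[
\sqrt{n\Delta}\,\Bigl(\hat a(t)-\frac{d_l}{\Delta}\Bigr)
=W_n+\frac{R_n-(n-N)d_l}{\sqrt{n\Delta}}=W_n+\mathrm{o}_{\mathbb P}(1).
\]
As $d_l/\Delta$ is the cell average in the theorem, it remains to prove
\eqref{eq:claim}.

\subsubsection*{Step 2: The asymptotic variance}
We show that $\E W_n^2\to\sigma^2$. Apply Lemma~\ref{lem:diagram} with $r=2$.
Because $c_1=0$, only three partitions contribute, and
\begin{align*}
\Cov(Y_0,Y_k)
&=c_4\int f_0g_0f_kg_k
+c_2^2\Bigl(\int f_0f_k\int g_0g_k+\int f_0g_k\int f_kg_0\Bigr)\\
&=c_4\,d_l\,\mathbf 1_{\{k=0\}}
+c_2^2\bigl(v_k(d_k-d_{k-1})+d_{l+k}\,d_{l-k}\bigr),
\end{align*}
where the first term comes from Lemma~\ref{lem:geometry}(ii). By stationarity,
$\Var(S_n)=N\sum_kw_k\Cov(Y_0,Y_k)$ with $w_k=(1-|k|/N)_+$, where sums run over
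$\Z$. Summation by parts gives
\[
\sum_kw_kv_k(d_k-d_{k-1})=\sum_k(w_kv_k-w_{k+1}v_{k+1})\,d_k
=\sum_kw_kd_k^2+\sum_k(w_k-w_{k+1})\,v_{k+1}d_k .
\]
Since $|w_k-w_{k+1}|\le1/N$, the last sum is at most $2v_0^2/N$ in absolute
value. Hence
\begin{equation}\label{eq:variance}
\frac{\Var(S_n)}{N\Delta}
=c_4\frac{d_l}{\Delta}+c_2^2\int_\R F_n(s)\dd s
+\mathrm{O}\Bigl(\frac1{N\Delta}\Bigr),
\end{equation}
where
\[
F_n(s)=w_k\,\frac{d_k^2+d_{l+k}\,d_{l-k}}{\Delta^2}
\qquad\text{for }k\Delta\le s<(k+1)\Delta .
\]
Recall that $d_j/\Delta$ is the average of $\ao$ over $[j\Delta,(j+1)\Delta]$,
and that $l\Delta\to t$ and $N\Delta\to\infty$. Thus $d_l/\Delta\to a(t)$, and
\[
F_n(s)\to\ao(s)^2+\ao(t+s)\,\ao(t-s),\qquad s\notin\{0,t,-t\}.
\]
The cells with indices $k$ and $l+k$ lie within distance $t+1$ of $s$, so
$|F_n(s)|\le2a(0)\,a\bigl((|s|-t-1)_+\bigr)$, which is integrable. By dominated
convergence, \eqref{eq:variance} tends to $\sigma^2$. Since $N/n\to1$, so does
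$\E W_n^2$.

\subsubsection*{Step 3: Finite range and bounded jumps}
Suppose in this step that $a$ vanishes on $[M,\infty)$ and that $\nu$ has
bounded support, so that all $c_m$ are finite. Fix $r\ge3$; constants $C$ may
depend on $r$, $t$, $a$ and the law of $L'$ only. We show that the $r$th
cumulant of $S_n$ satisfies
\begin{equation}\label{eq:cumbound}
|\cum_r(S_n)|\le Cn\Delta .
\end{equation}
By multilinearity and Lemma~\ref{lem:diagram}, with $h_{2i-1}=f_{k_i}$ and
$h_{2i}=g_{k_i}$,
\[
\cum_r(S_n)=\sum_{\pi\ \mathrm{connected}}\ \sum_{k_1,\dots,k_r=0}^{N-1}
J_\pi(k_1,\dots,k_r),\qquad
J_\pi=\prod_{B\in\pi}\Bigl(c_{|B|}\int\prod_{j\in B}h_j\Bigr).
\]
Fix $\pi$ and $k_1$. Both $f_k$ and $g_k$ vanish outside the rectangle
$Q_k=[k\Delta-M,\,k\Delta+t+1]\times[0,a(0)]$, whose width is $D=M+t+1$. If
$J_\pi\ne0$, then $Q_{k_i}$ meets $Q_{k_j}$ whenever $i$ and $j$ are adjacent.
As $\pi$ is connected, all the $Q_{k_i}$ then lie in the rectangle $U$ of width
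$(2r+1)D$ that has the same centre and height as $Q_{k_1}$. Bounding each
$f_{k_i}$ by $1$, we obtain, for all $k_2,\dots,k_r$,
\[
|J_\pi(k_1,\dots,k_r)|\le C\prod_{B\in\pi}\int_U\ \prod_{i:\,2i\in B}|g_{k_i}| ,
\]
where an empty product equals $1$. The set $U$ does not depend on
$k_2,\dots,k_r$, and each of these indices occurs exactly once on the right. We
can therefore sum over them separately inside the integrals.
Lemma~\ref{lem:geometry}(i) gives
\[
\sum_{k_2,\dots,k_r}|J_\pi(k_1,\dots,k_r)|
\le C\,2^{r-1}\,\Leb(U)^{|\pi|-1}\int|g_{k_1}|\le C\Delta ,
\]
where $|\pi|$ is the number of blocks. Summing over $k_1$ and the finitely many
$\pi$ proves \eqref{eq:cumbound}.

Consequently, $\cum_r(W_n)=\mathrm{O}((n\Delta)^{1-r/2})\to0$ for every
$r\ge3$. Also, $\E W_n=0$ and, by Step 2, $\E W_n^2\to\sigma^2$. Moments are
polynomials in cumulants, so all moments of $W_n$ converge to those of
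$N(0,\sigma^2)$. This law is determined by its moments, also when $\sigma^2=0$,
and \eqref{eq:claim} follows by the method of moments
\citep[Theorem 30.2]{Billingsley}.

\subsubsection*{Step 4: The general case}
Fix $\eps>0$. Since \eqref{eq:claim} concerns only the law of $L$, we may assume
that $L=L_1+L_2$ for independent centred homogeneous bases $L_1$ and $L_2$.
Here $L_1$ has Gaussian variance $b^2$ and L\'evy measure
$\nu|_{\{|x|\le1/\eps\}}$, while $L_2$ has no Gaussian part and L\'evy measure
$\nu|_{\{|x|>1/\eps\}}$. With $H=\R\times(\eps,\infty)$, write $X=X^\eps+Z$,
where
\[
X^\eps_s=L_1(A_s\cap H),\qquad Z_s=L_1(A_s\setminus H)+L_2(A_s).
\]
The processes $X^\eps$ and $Z$ are centred and independent.

Shifted down by $\eps$, the sets $A_s\cap H$ are the trawl sets of
$(a-\eps)_+$, which has compact support because $a(s)\to0$ as $s\to\infty$. So
$X^\eps$ is a trawl process of the kind treated in Step 3. Let $W_n^\eps$ and
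$\sigma_\eps^2$ be the analogues of $W_n$ and $\sigma^2$ for $X^\eps$. Steps 2
and 3 show that
\[
\E(W_n^\eps)^2\to\sigma_\eps^2,\qquad
W_n^\eps\overset{d}{\to}N(0,\sigma_\eps^2),\qquad n\to\infty .
\]
As $\eps\downarrow0$, we have $(a-\eps)_+\uparrow a$, and the second and fourth
cumulants of the seed of $L_1$ increase to $c_2$ and $c_4$. Dominated
convergence in the formula for $\sigma_\eps^2$ gives $\sigma_\eps^2\to\sigma^2$.

Now $S_n=q(X)$ is a quadratic form in finitely many values of $X$. In the
expansion of $q(X^\eps+Z)$, the cross terms are linear in $Z$ and so have
conditional mean zero given $X^\eps$. Hence
$\E(S_n\mid X^\eps)=q(X^\eps)+\E q(Z)$. After subtracting means, this reads
\[
\E(W_n\mid X^\eps)=W_n^\eps .
\]
By Pythagoras' theorem and Step 2,
\[
\E(W_n-W_n^\eps)^2=\E W_n^2-\E(W_n^\eps)^2\to\sigma^2-\sigma_\eps^2,
\qquad n\to\infty .
\]
Therefore, for every $u\in\R$,
\[
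\limsup_{n\to\infty}\bigl|\E e^{iuW_n}-e^{-u^2\sigma^2/2}\bigr|
\le|u|\,(\sigma^2-\sigma_\eps^2)^{1/2}
+\bigl|e^{-u^2\sigma_\eps^2/2}-e^{-u^2\sigma^2/2}\bigr| .
\]
Letting $\eps\downarrow0$ proves \eqref{eq:claim}, and with it
Theorem~\ref{thm:centred}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
The cell $[l\Delta,(l+1)\Delta]$ contains $t$. By differentiability at $t$, we
have $a(s)=a(t)+a'(t)(s-t)+\mathrm{o}(\Delta)$ uniformly over this cell. Hence
\[
\frac{d_l}{\Delta}-a(l\Delta)=\tfrac12a'(t)\Delta+\mathrm{o}(\Delta),\qquad
a(l\Delta)-a(t)=\mathrm{O}(\Delta),
\]
and so
\[
\sqrt{n\Delta}\,\bigl(\hat a(t)-a(l\Delta)\bigr)
=\sqrt{n\Delta}\,\Bigl(\hat a(t)-\frac{d_l}{\Delta}\Bigr)
+\sqrt{n\Delta^3}\,\bigl(\tfrac12a'(t)+\mathrm{o}(1)\bigr).
\]
By Theorem~\ref{thm:centred}, the first term on the right converges in
distribution to $N(0,\sigma_a^2(t))$. This gives part 2. It also gives part 1,
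because replacing $a(l\Delta)$ by $a(t)$ changes the left-hand side by
$\mathrm{O}(\sqrt{n\Delta^3})$. Part 3 follows on dividing by
$\sqrt{n\Delta^3}\to\infty$.\qed

\end{document}
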